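\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Metric Entropy of Homogeneous Spaces\\ without Finsler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The covering number $N(M,\eps)$ counts the balls of radius $\eps$
needed to cover a metric space $M$. Szarek estimated it for quotients of
$U(n)$ and $SO(n)$ in the metric coming from the operator norm, with constants
independent of the dimension. We give a short, self-contained proof of his
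theorem. The upper estimate comes from choosing in each coset a logarithm of
least Hilbert--Schmidt norm, and the lower estimate from one application of
Taylor's formula. No classification of geodesics and no interpolation are
needed. The same proof gives $N(M,\eps)\le(3\pi/\eps)^{\dim M}$ for the
quotient by an arbitrary closed subgroup. A separate, final argument removes
Szarek's complementation constant from both of his estimates.
\end{abstract}

\section{INTRODUCTION}

For a compact metric space $M$ and $\eps>0$, let $N(M,\eps)$ be the least
cardinality of a cover of $M$ by closed balls of radius $\eps$. For a ball of
radius $R$ in a $d$-dimensional normed space, comparing volumes places this
number between $(R/\eps)^d$ and $(1+2R/\eps)^d$. We are concerned with
estimates of the same quality for $M=G/H$, where $G$ is $U(n)$ or $SO(n)$, $H$
is a closed subgroup, and distances come from the operator norm.

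The main result of Szarek's paper \cite[Theorem 8]{Sz} involves two invariants,
whose definitions are recalled in section 4. The first, $\kappa(M)$, is the
norm of the orthogonal projection onto the complement of the Lie algebra of
$H$. The second, $\theta(M)$, is the distance from the identity within which
elements of $H$ have their principal logarithms in that Lie algebra. With
$d=\dim M$, the theorem says that
\begin{equation}\label{upper}
N(M,\eps)\le\Big(\frac{C\diam M}{\eps}\Big)^d
\qquad\text{if }\kappa(M)=1\text{ and }0<\eps\le\diam M,
\end{equation}
\begin{equation}\label{lower}
N(M,\eps)\ge\Big(\frac{c\,\theta(M)}{\eps}\Big)^d
\qquad\text{if }0<\eps\le\theta(M)/4,
\end{equation}
where $C$ is universal and $c$ depends only on $\kappa(M)$. We shall prove both
estimates, with $C=3$ and $c=1/(128\,\kappa(M)^2)$.

The groups themselves and the Grassmann manifolds were treated earlier in
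\cite{Iowa}, and Pajor \cite{Pajor} found another argument for Grassmann
manifolds. The general theorem was prompted by free probability \cite{Voi},
where it was subsequently used, for instance in \cite{Jung}. Barthel and Lu
\cite{BL} give an elementary proof for $U(n)$. They also treat Grassmann
manifolds, but with a loss exponential in $\dim G$ rather than in $d$. We know
of no proof of (\ref{upper}) and (\ref{lower}) in full generality other than
that of \cite{Sz}.

We keep Szarek's plan, which is to compare $M$, through the exponential map,
with a ball in the orthogonal complement $\cX$ of the Lie algebra of $H$. The
difficult step is to show that a ball of the right radius is mapped \emph{onto}
$M$. In \cite{Sz} this requires a description of all geodesics of a strictly
convex unitarily invariant norm, derived from spectral variation theory. It
also requires complex interpolation, the lifting of geodesics from $M$ to $G$,
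and a limit over Schatten $p$-norms. We replace all of this by the following
observation. Among the logarithms of elements of a given coset whose operator
norm is at most $\diam M$, one of least Hilbert--Schmidt norm must lie in
$\cX$. For (\ref{lower}) we follow the outline of \cite[Lemma 10]{Sz}, but a
single Taylor expansion takes the place of the two iterative lemmas on which it
rests \cite[Lemmas 4 and 5]{Sz}.

With $\pi$ in place of $\diam M$, the observation holds whatever the value of
$\kappa(M)$. As a result the second entropy theorem of that paper,
\cite[Theorem 11]{Sz}, follows at once, without its case analysis and without
its structural hypotheses on $H$.

Section 2 fixes the notation and contains two elementary lemmas. In section 3
we compute the distance from the identity in $G$. Section 4 proves
(\ref{upper}) and (\ref{lower}) (Theorem \ref{main}); these three sections make
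up the whole proof. Section 5 contains consequences and a strengthening, in
which $\kappa(M)$ no longer appears.

\section{NOTATION AND PRELIMINARIES}

We first record the standard volume argument in the form in which it is used.

\begin{lemma}\label{nets}
Let $B$ be a closed ball of radius $R$ in a real normed space of dimension $d$,
let $(M,\rho)$ be a compact metric space, let $\Phi:B\to M$, and let $\eps>0$.
\begin{itemize}
\item[(a)] If $\Phi$ is onto and $1$-Lipschitz, then
$N(M,\eps)\le(1+2R/\eps)^d$.
\item[(b)] If $\rho(\Phi(x),\Phi(y))\ge\lambda\|x-y\|$ on $B$ for some
$\lambda>0$, then $N(M,\eps)\ge(\lambda R/(2\eps))^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S\subset B$ be a maximal set with mutual distances $>\delta$. The
$\delta$-balls around its points cover $B$, while the $\delta/2$-balls are
disjoint and lie in a ball of radius $R+\delta/2$. Hence
$(R/\delta)^d\le\#S\le(1+2R/\delta)^d$. For (a) take $\delta=\eps$; the
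$\eps$-balls around the points of $\Phi(S)$ cover $M$. For (b) take
$\delta=2\eps/\lambda$; an $\eps$-ball contains the image of at most one point
of $S$.
\end{proof}

From now on $G$ is $U(n)$ or $SO(n)$, and $\cG$ is its Lie algebra of
skew-Hermitian (respectively, real skew-symmetric) matrices. We use two norms:
the operator norm $\|\cdot\|=\|\cdot\|_\infty$, and the Hilbert--Schmidt norm
$\|\cdot\|_2$. Orthogonality in $\cG$ refers to the inner product
$\operatorname{Re}\tr(x^*y)$. For a subspace $\mathcal Y\subset\cG$, we write
$P_{\mathcal Y}$ for the orthogonal projection onto it and
$B_{\mathcal Y}(r)=\{x\in\mathcal Y:\|x\|\le r\}$. By the spectral theorem (for
$SO(n)$, by the decomposition into plane rotations),
\begin{equation}\label{log}
G=\exp B_{\cG}(\pi).
\end{equation}

For $p\in\{2,\infty\}$, let $\rho_p(u,v)$ be the infimum of the lengths
$\int\|\gamma'(t)\|_p\,dt$ of absolutely continuous curves $\gamma$ in $G$
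joining $u$ to $v$. Both metrics are bi-invariant. We put $\rho=\rho_\infty$
and note that $\rho(u,v)\ge\|u-v\|$.

What we need about the exponential map is obtained by differentiating one curve
twice. Part (a) below is classical.

\begin{lemma}\label{exp}
Let $x,y,h\in\cG$.
\begin{itemize}
\item[(a)] $\rho_p(e^x,e^y)\le\|x-y\|_p$ for $p\in\{2,\infty\}$.
\item[(b)] If $\|x\|,\|y\|\le r$, then
$$\|e^{-y}e^x-e^h-(x-y-h)\|\le r\|x-y\|+\tfrac12\|h\|^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
The curve $\gamma(t)=e^{-ty}e^{tx}$, $0\le t\le1$, joins $I$ to $e^{-y}e^x$ in
$G$, and
$$\gamma'(t)=e^{-ty}(x-y)e^{tx},\qquad
\gamma''(t)=e^{-ty}\big((x-y)x-y(x-y)\big)e^{tx}.$$
Its length is thus $\|x-y\|_p$, which gives (a). The function
$F(t)=\gamma(t)-e^{th}$ satisfies $F(0)=0$, $F'(0)=x-y-h$ and
$\|F''(t)\|\le2r\|x-y\|+\|h\|^2$. So (b) follows from
$F(1)-F'(0)=\int_0^1(1-t)F''(t)\,dt$.
\end{proof}

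\section{SOME SPHERICAL GEOMETRY}

The next formula is known, even for all unitarily invariant norms \cite{ALV}
(compare \cite[Proposition 6(a)]{Sz}). For our two norms it reduces to the fact
that a curve on a Euclidean unit sphere is at least as long as the angle
between its endpoints. Reductions to the sphere are familiar from the work of
Porta and Recht \cite{PR}.

\begin{proposition}\label{distance}
If $x\in B_{\cG}(\pi)$ and $p\in\{2,\infty\}$, then $\rho_p(I,e^x)=\|x\|_p$.
\end{proposition}

\begin{proof}
Lemma \ref{exp}(a) gives ``$\le$''. For the converse, take an orthonormal basis
$(\xi_j)$ of $\mathbb C^n$ with $x\xi_j=i\lambda_j\xi_j$, and any curve
$\gamma$ in $G$ from $I$ to $e^x$. The curve $\gamma(t)\xi_j$ lies on the unit
sphere and joins $\xi_j$ to $e^{i\lambda_j}\xi_j$. The angle between these
vectors is $|\lambda_j|$, because $|\lambda_j|\le\pi$. Therefore
$\int|\gamma'(t)\xi_j|\,dt\ge|\lambda_j|$. For every matrix $a$ we have
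$\|a\|_p\ge\|(|a\xi_j|)_j\|_{\ell_p}$, with equality if $p=2$. By the triangle
inequality in $\ell_p$,
$$\int\|\gamma'(t)\|_p\,dt\ \ge\
\Big\|\Big(\int|\gamma'(t)\xi_j|\,dt\Big)_j\Big\|_{\ell_p}
\ \ge\ \|(\lambda_j)_j\|_{\ell_p}=\|x\|_p.\qedhere$$
\end{proof}

It follows that $\diam(G,\rho)\le\pi$ and that $\|u-v\|=2\sin(\rho(u,v)/2)$. In
particular, using the norm distance instead of $\rho$ changes all distances by
a factor of at most $\pi/2$.

\section{THE ENTROPY ESTIMATES}

Let $H\subset G$ be a closed subgroup, not necessarily connected, with Lie
algebra $\cH$, and let $\cX$ be the orthogonal complement of $\cH$ in $\cG$.
The space $M=G/H$ carries the quotient metric
$$\rho_M(uH,vH)=\min_{w\in H}\rho(u,vw),$$
and $\diam M\le\pi$. We assume that $d=\dim M=\dim\cX\ge1$, since otherwise $M$
is a point. By Lemma \ref{exp}(a), the map
$$\Phi:\cG\to M,\qquad\Phi(x)=e^xH,$$
is $1$-Lipschitz for the operator norm.

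The invariants introduced in \cite{Sz} are the following. First,
$$\kappa=\kappa(M)=\max\{\|P_{\cX}x\|:x\in B_{\cG}(1)\}\ \ge1.$$
Second, $\theta=\theta(M)$ is the supremum of those $t\in(0,\pi]$ for which
every $u\in H$ with $\rho(I,u)\le t$ can be written as $e^h$ with $h\in\cH$ and
$\|h\|<\pi$. It is positive because $\exp$ maps neighbourhoods of $0$ in $\cH$
onto neighbourhoods of $I$ in $H$. (As in \cite{Sz}, the largest possible value
is $\pi$; this is the value for $H=\{I\}$.)

\begin{theorem}\label{main}
Let $M=G/H$ be as above.
\begin{itemize}
\item[(a)] If $\kappa=1$ and $0<\eps\le\diam M$, then
$\displaystyle N(M,\eps)\le\Big(\frac{3\diam M}{\eps}\Big)^d$.
\item[(b)] For any $\kappa$ and all $\eps>0$,
$\displaystyle N(M,\eps)\ge\Big(\frac{\theta}{128\,\kappa^2\,\eps}\Big)^d$.
\item[(c)] For any $\kappa$ and $0<\eps\le\pi$,
$\displaystyle N(M,\eps)\le\Big(\frac{3\pi}{\eps}\Big)^d$.
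\end{itemize}
\end{theorem}

Parts (a) and (b) contain \cite[Theorem 8]{Sz}. The proof rests on two lemmas.

\begin{lemma}\label{onto}
Put $R=\diam M$ if $\kappa=1$, and $R=\pi$ otherwise. Then
$\Phi(B_{\cX}(R))=M$.
\end{lemma}

\begin{lemma}\label{apart}
If $4r<\theta$ and $x,y\in B_{\cG}(r)$, then
$$\rho_M(\Phi(x),\Phi(y))\ge\dist(x-y,\cH)-5r\|x-y\|,$$
where the distance to $\cH$ is taken in the operator norm.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{onto} and \ref{nets}(a) give $N(M,\eps)\le(1+2R/\eps)^d$, which
implies (a) and (c). For (b), let $r=\theta/(32\kappa)$. Then $4r<\theta$, and
$5r<1/(2\kappa)$ because $\theta\le\pi$. If $x,y\in B_{\cX}(r)$ and $h\in\cH$,
then $x-y=P_{\cX}(x-y-h)$, so that $\dist(x-y,\cH)\ge\|x-y\|/\kappa$. Lemma
\ref{apart} now yields
$$\rho_M(\Phi(x),\Phi(y))\ge\frac{\|x-y\|}{2\kappa}
\qquad\text{on }B_{\cX}(r),$$
and Lemma \ref{nets}(b) applies.
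\end{proof}

\begin{proof}[Proof of Lemma \ref{onto}]
Fix a coset $E\in M$ and consider the compact set
$$K=\{x\in B_{\cG}(R):e^x\in E\}.$$
Some $u\in E$ has $\rho(I,u)\le\diam M\le R$, so $K$ is nonempty by (\ref{log})
and Proposition \ref{distance}. Choose $x\in K$ with $\|x\|_2$ minimal, and let
$h=P_{\cH}x$. We show that $h=0$.

The matrix $e^xe^{-h}$ also belongs to $E$. Write it as $e^z$ with
$z\in B_{\cG}(\pi)$. By Proposition \ref{distance}, invariance, and Lemma
\ref{exp}(a), for both $p=2$ and $p=\infty$,
\begin{equation}\label{key}
\|z\|_p=\rho_p(I,e^xe^{-h})=\rho_p(e^h,e^x)\le\|x-h\|_p=\|P_{\cX}x\|_p .
\end{equation}
We have $z\in K$. This is automatic if $R=\pi$, and if $\kappa=1$ then
(\ref{key}) with $p=\infty$ gives $\|z\|\le\|x\|\le R$. The minimality of $x$
and (\ref{key}) with $p=2$ now give
$$\|x\|_2^2\le\|z\|_2^2\le\|P_{\cX}x\|_2^2=\|x\|_2^2-\|h\|_2^2 .$$
Thus $h=0$, that is, $x\in B_{\cX}(R)$, and $\Phi(x)=E$.
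\end{proof}

\begin{proof}[Proof of Lemma \ref{apart}]
Let $\delta=\|x-y\|\le2r$, and choose $u\in H$ with
$\rho(e^x,e^yu)=\rho_M(\Phi(x),\Phi(y))$. This distance is at most $\delta$, so
$$\rho(I,u)=\rho(e^y,e^yu)\le\rho(e^y,e^x)+\rho(e^x,e^yu)\le2\delta<\theta .$$
Hence $u=e^h$ with $h\in\cH$ and $\|h\|<\pi$, and Proposition \ref{distance}
gives $\|h\|=\rho(I,u)\le2\delta$. By Lemma \ref{exp}(b),
\begin{align*}
\rho_M(\Phi(x),\Phi(y))&=\rho(e^{-y}e^x,e^h)\ge\|e^{-y}e^x-e^h\|\\
&\ge\|x-y-h\|-r\delta-2\delta^2\ge\dist(x-y,\cH)-5r\delta.\qedhere
\end{align*}
\end{proof}

\noindent{\bf Remarks.} (i) Behind Lemma \ref{onto} is the classical Riemannian
fact that a shortest path from a point to a submanifold meets it at a right
angle. A comparison of $e^{tx}$ with $e^{tP_{\cH}x}$ for small $t$ also appears
in the proof of \cite[Lemma 9]{Sz}, where it is applied to Schatten-norm
geodesics. Our change is to minimize the Euclidean norm under a constraint on
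the operator norm. Only the distances in Proposition \ref{distance} then have
to be known, and not the curves that realize them.

(ii) Shortest curves in $M$ are of interest in their own right; see \cite{DMR}
and, for recent results, \cite{Lar}. We neither use nor reprove those results,
or the description of geodesics in \cite[Proposition 6(b),(c)]{Sz}.

\section{EXTENSIONS}

Parts (b) and (c) of Theorem \ref{main} immediately give the following.

\begin{corollary}\label{alpha}
If $\min\{\theta,\kappa^{-1}\}\ge\alpha>0$, then for $0<\eps\le\pi$
$$\Big(\frac{\alpha^3}{128\,\eps}\Big)^d\le N(M,\eps)\le
\Big(\frac{3\pi}{\eps}\Big)^d .$$
\end{corollary}

This contains \cite[Theorem 11]{Sz}, which assumes in addition that
$\diam M\ge\alpha$ and that $H$ satisfies one of three conditions on its
dimension or its invariant subspaces. The next statement includes the
block-diagonal and tensor-factor algebras of \cite[Corollary 12]{Sz}.

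\begin{corollary}
If $G=U(n)$ and $H$ is the unitary group of a proper unital $*$-subalgebra $A$
of the $n\times n$ matrices, then Corollary \ref{alpha} applies with
$\alpha=1/2$.
\end{corollary}

\begin{proof}
The projection $P_{\cH}$ is the average of the conjugations by unitaries from
the commutant of $A$. It is therefore a contraction, and $\kappa\le2$. If
$u\in H$ and $\rho(I,u)<\pi$, the principal logarithm of $u$ has norm $<\pi$
and is a polynomial in $u$, so it lies in $A\cap\cG=\cH$. Hence $\theta=\pi$.
\end{proof}

At the start of \cite[section 5]{Sz} three matters are left open: (i) the range
$\theta<\eps<\diam M$; (ii) the upper estimate (\ref{upper}) when $\kappa$ is
bounded but exceeds $1$; (iii) the case in which $\kappa$ is not controlled.
One further argument settles (ii) and (iii). We do not address (i).

\begin{theorem}\label{free}
There are universal constants $c,C>0$ such that, for every closed subgroup
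$H\subset G$ and $0<\eps\le\diam M$,
$$\Big(\frac{c\,\theta}{\eps}\Big)^d\le N(M,\eps)\le
\Big(\frac{C\diam M}{\eps}\Big)^d .$$
\end{theorem}

Let $\mu$ be the invariant probability measure on $M$, and let $v(r)$ be the
measure of a closed ball of radius $r$. The argument of Lemma \ref{nets} gives
$$1/v(\eps)\le N(M,\eps)\le1/v(\eps/2).$$
We compare the values of $v$ at two radii by the usual double counting, working
in the quotient space $\cG/\cH$ instead of the subspace $\cX$.

\begin{lemma}\label{scales}
Let $0<s\le R/2$.
\begin{itemize}
\item[(a)] If $s>5R^2$, then
$\displaystyle v(s)\ge\Big(\frac{s-5R^2}{R+s}\Big)^dv(R)$.
\item[(b)] If $4R<\theta$, then
$\displaystyle v(s)\le\Big(\frac{s+10R^2}{R-s}\Big)^dv(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q:\cG\to V=\cG/\cH$ be the quotient map, and give $V$ the norm
$|Qx|=\dist(x,\cH)$. Normalize Lebesgue measure on $V$ so that the unit ball
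has volume $1$. For $x,y\in B_{\cG}(r)$ we have
\begin{align}
\rho_M(\Phi(x),\Phi(y))&\le|Qx-Qy|+2r^2,\label{A}\\
\rho_M(\Phi(x),\Phi(y))&\ge|Qx-Qy|-10r^2\qquad\text{if }4r<\theta.\label{B}
\end{align}
Indeed, (\ref{B}) follows from Lemma \ref{apart}. For (\ref{A}), take any
$h\in\cH$. The curve $e^{-ty}e^{tx}e^{-th}$, $0\le t\le1$, has speed
$$\big\|e^{tx}(x-y-h)+[x-y,\,e^{tx}-I]\big\|\le\|x-y-h\|+4tr^2,$$
so $\rho(e^y,e^xe^{-h})\le\|x-y-h\|+2r^2$. It remains to minimize over $h$.

Choose a Borel map $\sigma:V\to\cG$ with $Q\sigma(\xi)=\xi$ and
$\|\sigma(\xi)\|=|\xi|$, for example the lifting of least Hilbert--Schmidt norm
among those of operator norm $|\xi|$. For $T>0$ and $m\in M$ let
$$S_m=\{\xi\in V:|\xi|\le T,\ \rho_M(\Phi(\sigma(\xi)),m)\le s\}.$$
By Fubini's theorem,
\begin{equation}\label{fubini}
T^dv(s)=\int_M\vol(S_m)\,d\mu(m).
\end{equation}
Let $U\subset M$ be the closed ball of radius $R$ centred at the coset $H$. By
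(\ref{log}) and Proposition \ref{distance}, each $m\in U$ equals $\Phi(x)$ for
some $x\in B_{\cG}(R)$.

For (a), take $T=R+s\le3R/2$. If $m=\Phi(x)$ is as above, then (\ref{A}) with
$r=T$ shows that $S_m$ contains the ball of radius $s-5R^2$ centred at $Qx$. So
the integral in (\ref{fubini}) is at least $(s-5R^2)^dv(R)$.

For (b), take $T=R-s$. Then $S_m$ is empty unless $m\in U$. If $m=\Phi(x)$ is
as above, (\ref{B}) with $r=R$ shows that $S_m$ lies in the ball of radius
$s+10R^2$ centred at $Qx$. So the integral is at most $(s+10R^2)^dv(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Put $f(r)=v(r)^{1/d}/r$, and let $0<R\le1/100$. In this paragraph the upper
bounds on $f$ assume $4R<\theta$, while the lower bounds need no such
assumption. For $R^{3/2}\le s\le R/2$, Lemma \ref{scales} gives
$$\frac{1-5\sqrt R}{1+s/R}\le\frac{f(s)}{f(R)}\le\frac{1+10\sqrt R}{1-s/R}.$$
In this range the ratio thus lies between $1/3$ and $4$. For $R/2\le s\le R$ we
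have $f(R/2)/2\le f(s)\le2f(R)$, since $v$ is nondecreasing. Consequently
\begin{gather*}
\frac16\le\frac{f(s)}{f(R)}\le4\qquad\text{for }R^{3/2}\le s\le R,\\
e^{-12\sqrt R}\le\frac{f(R^{3/2})}{f(R)}\le e^{12\sqrt R}.
\end{gather*}
Define $R_0=R$ and $R_{k+1}=R_k^{3/2}$. Then $\sqrt{R_{k+1}}\le\sqrt{R_k}/3$,
so $\sum_k\sqrt{R_k}\le0.15$. As $e^{1.8}<7$, all the ratios $f(R_k)/f(R)$ lie
between $1/7$ and $7$. Each $s\in(0,R]$ belongs to some $[R_{k+1},R_k]$, and so
\begin{equation}\label{flat}
\frac{f(R)}{42}\le f(s)\le28f(R)\qquad\text{for }0<s\le R .
\end{equation}

For the lower estimate take $R=\theta/400$. If $\eps\le R$, then (\ref{flat})
and $v(R)\le1$ give $N(M,\eps)\ge1/v(\eps)\ge(R/(28\eps))^d$. If $\eps>R$, the
same bound on $N(M,\eps)$ is trivial.

For the upper estimate put $D=\diam M$. If $D\le1/100$, take $R=D$, so that
$v(R)=1$. Then (\ref{flat}) gives $N(M,\eps)\le1/v(\eps/2)\le(84D/\eps)^d$. If
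$D>1/100$, Theorem \ref{main}(c) gives $N(M,\eps)\le(300\pi D/\eps)^d$. The
theorem follows, with $c=10^{-5}$ and $C=10^3$.
\end{proof}

\end{document}
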